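\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb{E}}
\def\del{\setminus}
\let\epsilon=\varepsilon
\let\rho=\varrho

\begin{document}
\title{The boundary of inapproximability for the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg and Jerrum proved that the Tutte polynomial $T(G;x,y)$ is NP-hard to
approximate in the half-planes $x<-1$ and $y<-1$, apart from a few curves,
and in some regions near the origin. We show that the first half-plane is best
possible, unless NP has randomised quasi-polynomial algorithms. For every $x$
with $-1<x<0$ and all sufficiently large~$y$, we give a randomised
approximation scheme for $T(G;x,y)$ that runs in quasi-polynomial time on all
graphs. The main ingredient is a bound, independent of the graph, on the
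Hessian of the logarithm of the multivariate Tutte polynomial. We also enlarge
the intractable region near the origin, moving its boundary from the lines
$y=-1-2x$ and $x=-1-2y$ to the parabolas $y=x^2$ and $x=y^2$, apart from four
line segments. At the new points approximation is \#P-hard.
\end{abstract}

\section{Summary of results}

Fix rationals $x$ and $y$, and let $q=(x-1)(y-1)$. We consider the problem of
approximating the Tutte polynomial $T(G;x,y)$ of an input graph~$G$. Assuming
$\mathrm{RP}\ne\mathrm{NP}$, Goldberg and Jerrum~\cite{GJ08} showed that there
is no fully polynomial randomised approximation scheme (FPRAS) when $x<-1$ and
$q\notin\{0,1\}$, when $y<-1$ and $q\notin\{1,2\}$, and in parts of the square
$|x|,|y|\le1$. Their later paper~\cite{GJ14} strengthened most of these results
to \#P-hardness and covered more of the square. Neither paper decides whether
intractability continues into the strip $-1<x<0$, $y>1$. Our main result is
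that it does not when $y$ is large.

\begin{theorem}\label{thm:alg}
For every $\xi\in(0,1)$ there is a $y_0>1$ with the following property. Suppose
$(x,y)\in\mathbb{Q}^2$ satisfies $|x|\le\xi$ and $y\ge y_0$. Then there is a
randomised approximation scheme for $T(G;x,y)$ that runs in time
$(m/\epsilon)^{O(\log m)}$, where $m$ is the size of~$G$ and $\epsilon$ is the
error tolerance.
\end{theorem}

Our second result adds to the intractable region.

\begin{theorem}\label{thm:hard}
Suppose $(x,y)\in\mathbb{Q}^2$ satisfies $|x|,|y|\le1$, $0<q\le32/27$, $q\ne1$,
\[
x<-1/3\qquad\text{and}\qquad y<x^2 .
\]
If $q<1$, suppose also that $x\ne-1$ and $y\ne-1-2x$. Then it is \#P-hard to
compute the sign of $T(G;x,y)$, or to approximate $|T(G;x,y)|$ within any fixed
factor, even for planar~$G$. The same holds with $x$ and $y$ interchanged.
\end{theorem}

These theorems affect the map of the Tutte plane as follows.
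\begin{enumerate}[(1)]
\item The half-plane $x<-1$ of~\cite{GJ08} cannot be replaced by $x<-1+\delta$
for any $\delta>0$, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log n)})$.
Indeed, for all large~$y$, approximation is \#P-hard at $(-1-\delta,y)$
by~\cite{GJ14}, and takes quasi-polynomial time at $(-1+\delta,y)$ when
$0<\delta<1$.
\item By duality, Theorem~\ref{thm:alg} also holds for planar graphs with $x$
and $y$ interchanged.
\item Unless $\mathrm{RP}=\mathrm{NP}$, there is no FPRAS at the points of
Theorem~\ref{thm:hard}. The new points include those lying strictly between
the line $y=-1-2x$ and the parabola $y=x^2$, such as $(-0.7,0.45)$, and the
segment $x=-1$, $11/27\le y<1/2$.
\end{enumerate}
As far as we know, Theorem~\ref{thm:alg} is the first approximation scheme for
all graphs at points with a negative coordinate, other than the exactly
solvable points and the hyperbola $q=2$.

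We fall short of the statement one would most like, which is an FPRAS
throughout the strips $-1\le x<0$, $y\ge1$ and $x\ge1$, $-1\le y<0$. Our
running time is not polynomial, $y_0$ depends on~$\xi$, and we say nothing
about the second strip for non-planar graphs. The four segments excluded from
Theorem~\ref{thm:hard} also remain open.

\section{Definitions and context}

\subsection{The Tutte polynomial}

Graphs may have loops and multiple edges. Write $\kappa(G)$ for the number of
components of $G=(V,E)$. Given $\lambda>0$ and edge weights $x_e$, put
$p_e=1-x_e$ and
\[
Z(G)=\sum_{S\subseteq E}(-1/\lambda)^{\kappa(G\del S)-\kappa(G)}
\prod_{e\in S}\lambda p_e .
\]
This is a normalisation of the multivariate Tutte polynomial~\cite{Sokal}. If
$q<0$, $\lambda=-1/q$ and every $x_e$ equals~$x$, then
\begin{equation}\label{eq:TZ}
T(G;x,y)=(y-1)^{|E|-|V|+\kappa(G)}Z(G).
\end{equation}
The function $Z$ is multiplicative over components. If $e$ is a bridge then
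$Z(G)=x_eZ(G/e)$. Otherwise
\begin{equation}\label{eq:dc}
Z(G)=Z(G/e)+\lambda p_eZ(G\del e).
\end{equation}
In particular, a loop contributes a factor $1+\lambda p_e$.

A \emph{cut} is the set $\partial S$ of edges leaving a vertex set~$S$, and a
\emph{bond} is a minimal non-empty cut. Every cut is a disjoint union of bonds.
Two edges are \emph{partners} if they form a bond. In a bridgeless graph, an
edge and its partners form a \emph{series class}. We can \emph{merge} partners
$e$ and $f$, without changing~$Z$, by contracting $f$ and giving $e$ the weight
$x_ex_f$. A connected graph is \emph{reduced} if it has no bond of size one or
two. Merging all series classes of a connected bridgeless graph gives its
\emph{reduction}.

A \emph{randomised approximation scheme} takes $G$ and $\epsilon\in(0,1)$ and
outputs, with probability at least $3/4$, a number that lies between
$e^{-\epsilon}T(G;x,y)$ and $e^{\epsilon}T(G;x,y)$.

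\subsection{Previous work}

Exact evaluation is \#P-hard except when $q=1$ and at four special rational
points~\cite{JVW}. There is an FPRAS for the ferromagnetic Ising
model~\cite{JS93}, for network reliability~\cite{GuoJ}, and for $x,y\ge1$ with
$0\le q\le1$~\cite{ALOV}. Recent preprints give an FPRAS for acyclic
orientations~\cite{NBC} and for perfect matchings~\cite{PM}. By~\cite{GJ08},
the latter settles the part $y<-1$ of the hyperbola $q=2$. The other results
just listed concern non-negative points.

Jackson and Sokal~\cite{JS09} showed, by deletion, contraction and merging,
that the sign of the polynomial is determined in the strips above; see
also~\cite{GJ14}. Lemma~\ref{lem:basic} is a version of their argument. The two
parabolas of Theorem~\ref{thm:hard} bound their ``diamond'' region, and the
iteration in Section~\ref{sec:origin} is their diamond map. Ok and
Perrett~\cite{OP} used this map to prove that real zeros are dense just outside
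the diamond. To get hardness at individual points we must also deal with orbits
that hit $x=-1$ or $y=-1$ exactly.

Our way of choosing a minimal dense subgraph is that of Koml\'os and
Szemer\'edi~\cite{KS}. Controlling second derivatives by conditioning is in the
spirit of Oppenheim's trickle-down theorem~\cite{Opp}.

\subsection{Results that we use}

Electrical resistances are taken with unit conductances. The \emph{resistance
diameter} of a connected graph is the largest effective resistance between two
of its vertices.
\begin{enumerate}[(A)]
\item (Easo, Severo and Tassion~\cite{EST}.) Let an infinite, connected,
locally finite graph be uniformly transient, meaning that the resistances from
its vertices to infinity are bounded. Then there is a $C$ such that, for all
$k$, each vertex is separated from infinity by at most $C^k$ minimal edge
cutsets of size~$k$.
\item (Alev, Anari, Lau and Oveis Gharan~\cite{AALG}.) For large $\delta$, the
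vertices of a graph with $n$ vertices and $m$ edges can be partitioned in
polynomial time so that $O(m/\delta)$ edges join different parts, and each part
induces a graph of resistance diameter $O(\delta^3n/m)$.
\item (Anari, Liu and Oveis Gharan~\cite{ALO}.) Let $I$ be a random subset of
an $n$-set. Its influence matrix has zero diagonal and off-diagonal entries
$\Pr(f\in I\mid e\in I)-\Pr(f\in I\mid e\notin I)$. Suppose that the largest
eigenvalue of this matrix is at most $\eta<1$ after conditioning on the status
of any set of elements. Then the Glauber dynamics has spectral gap at least
$\frac1n\prod_{j=1}^{n-1}(1-\eta/j)$.
\item (Galanis, Goldberg and Herrera-Poyatos~\cite[Corollary~57]{GGH},
extending~\cite{GJ14}.) Let $q\notin\{0,1,2\}$, $y_1$ and $y_2$ be rational,
with $|y_2|>1$. Suppose $y_1\in(-1,0)$ if $q>1$, and $y_1\in(0,1)$ if $q<1$.
Consider $\sum_{S\subseteq E}q^{\kappa(V,S)}\prod_{e\in S}(y_e-1)$ for planar
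graphs with weights $y_e\in\{y_1,y_2\}$. It is \#P-hard to compute its sign, or
to approximate its absolute value within any fixed factor.
\end{enumerate}

\section{The half-plane $x<-1$ is best possible}

\subsection{Robust edges}

\begin{lemma}\label{lem:basic}
Let $G$ be connected and bridgeless, with weights in $[-1,1]$. Then $Z(G)\ge1$,
and $|Z(G\del e)|\le Z(G/e)$ for every edge~$e$. If $e$ has no partner then
$Z(G/e)\le Z(G)$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $e$ has no partner, then $G/e$ and
$G\del e$ are connected and bridgeless, so \eqref{eq:dc} gives
$Z(G)\ge Z(G/e)\ge1$. If $e$ has a partner, merging gives $Z(G)\ge1$.

For the remaining inequality, first merge all pairs of partners that avoid~$e$.
If $e$ now has a partner~$f$, then
\[
|Z(G\del e)|=|x_f|\,|Z(G/f\del e)|\le Z(G/f/e)\le Z(G/e).
\]
If not, expand both sides by \eqref{eq:dc} along any other edge and use
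induction. If there is no other edge, both sides equal~$1$.
\end{proof}

For a reduced graph $G$, regard $Z$ as a function of the variables $p_e$, and
define
\[
r_e=\frac{\partial\log Z}{\partial p_e}=\frac{\lambda Z(G\del e)}{Z(G)},
\qquad
D_{ef}=\frac{\partial^2\log Z}{\partial p_e\,\partial p_f}.
\]
For $e\ne f$, Lemma~\ref{lem:basic} gives
$|Z(G\del e\del f)|\le Z(G\del e/f)\le Z(G)$. Hence, for all $e$ and $f$,
\begin{equation}\label{eq:entries}
0<r_e\le\lambda\qquad\text{and}\qquad|D_{ef}|\le2\lambda^2 .
\end{equation}
In \eqref{eq:dc}, the deletion term is a fraction $p_er_e\le2\lambda$ of the
total.

We will often run a random process that picks an edge~$f$, merges its series
class into~$f$, and then deletes $f$ with probability at most $2\lambda$ and
contracts it otherwise. If $I$ is the set of deleted edges, then
\begin{equation}\label{eq:dom}
\Pr(X\subseteq I)\le(2\lambda)^{|X|}\qquad\text{for every edge set }X,
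\end{equation}
however the edges are picked. Every cut of the current graph has the form
$X\del I$, where $X$ is a cut of the original graph.

Say that an edge $e$ is \emph{$C$-robust} in a graph if it lies in a subgraph,
the \emph{witness}, in which it is not a bridge and belongs to at most $C^k$
bonds of size $k$, for every~$k$.

\begin{lemma}\label{lem:robust}
Let $G$ be reduced, with weights in $[-1,1]$. Suppose that its underlying graph
is a contraction of a graph in which $e$ is $C$-robust. If $\lambda$ is small
enough in terms of~$C$, then $r_e\ge\lambda/3$.
\end{lemma}

\begin{proof}
Let $\rho(G)=Z(G\del e)/Z(G/e)$, so that $r_e=\lambda\rho/(1+\lambda p_e\rho)$.
Suppose that neither $e$ nor another edge $f$ has a partner. By \eqref{eq:dc},
\[
\rho(G)=(1-\pi)\rho(G/f)+\pi\rho(G\del f),\qquad
\pi=\frac{\lambda p_fZ(G/e\del f)}{Z(G/e)}\in[0,2\lambda].
\]
Run the corresponding process on edges other than~$e$, until $e$ acquires a
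partner or is the only edge left. Then $\rho$ is a martingale. It ends at a
value at least $-1$ in the first case, and at $1$ in the second.

Begin with those edges $f$ for which $\{e,f\}$ is a bond of the witness. There
are at most $C^2$ of them, so with probability $1-O(\lambda)$ they are all
contracted, and the graph stays reduced meanwhile. Suppose that this happens,
and that $e$ later acquires a partner~$g$. Then the witness has a bond $b\ni e$
with $b\del I\subseteq\{e,g\}$, and necessarily $|b|\ge3$. By \eqref{eq:dom},
this has probability at most $\sum_{k\ge3}kC^k(2\lambda)^{k-2}=O(\lambda)$. So
$\rho(G)\ge1-O(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:bonds}
For every $R$ there is a $C$ such that, in any connected graph of resistance
diameter at most~$R$, each edge lies in at most $C^k$ bonds of size~$k$.
\end{lemma}

\begin{proof}
Take every such graph with every choice of a root, and subdivide each edge
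once. Identify the roots with distinct vertices of the infinite cubic tree. The
resulting graph is uniformly transient. A bond containing the edge $uv$, in a
graph rooted at~$u$, yields a minimal cutset of the same size separating $v$
from infinity. Distinct bonds yield distinct cutsets. Now apply~(A).
\end{proof}

Our key tool is the following theorem, which is proved in
Section~\ref{sec:hessian}. Let $U$ be the diagonal matrix with entries
$1/(1-x_e^2)$. We write $\|a\|^2=a^{\mathsf T}Ua$, and $|a|$ for the Euclidean
norm.

\begin{theorem}\label{thm:hessian}
For every $\xi\in(0,1)$ there is a $\lambda_0>0$ such that the following holds
for all $\lambda\in(0,\lambda_0]$. For every reduced graph with weights in
$[-\xi,\xi]$, and every vector $a\neq0$,
\[
|a^{\mathsf T}Da|<\lambda^{5/4}\|a\|^2 .
\]
\end{theorem}

\subsection{The algorithm}

We first find many edges that can be deleted without creating a bridge, and
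hence without creating a negative term.

\begin{lemma}\label{lem:batch}
There are absolute constants $c>0$ and $C'$ with the following property. Given
a reduced loopless graph $G$ with $m$ edges, $m$ sufficiently large, a
randomised algorithm finds in time $m^{O(\log m)}$, with probability at least
$0.99$, a set $B$ of at least $cm$ edges such that
\begin{enumerate}[(i)]
\item every cut that meets $B$ has at least two edges outside~$B$, and
\item for every $I\subseteq B$, each edge of $B\del I$ is $C'$-robust in
$G\del I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph has at most $2m/3$ vertices. Apply (B) so that at most $m/12$ edges
join different parts. The induced subgraphs have at most $2m/3$ bridges in
total. Their 2-edge-connected components, which we call \emph{pieces},
therefore contain at least $m/4$ edges. The pieces have bounded resistance
diameter, so Lemma~\ref{lem:bonds} applies to them with some constant~$C$.

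Put each edge of each piece into a set $B_0$ independently, with a small
constant probability~$\theta$. Call a bond of a piece \emph{heavy} if more than
half of its edges are in~$B_0$. Let $B$ consist of the edges of $B_0$ that lie
in no heavy bond. Given that $e\in B_0$, the probability that $e\notin B$ is at
most $\sum_{k\ge2}(2C)^k\theta^{\lfloor k/2\rfloor}\le\frac12$. So
$\E|B|\ge\theta m/8$, and $|B|\ge\theta m/16$ with probability at least
$\theta/16$.

The probability that some heavy bond has more than $\log_2m$ edges is at most
$m\sum_{k>\log_2m}(2C\sqrt\theta)^k=o(1)$. The algorithm therefore examines
only the smaller bonds, by brute force, and makes a constant number of attempts
to obtain $|B|\ge\theta m/16$.

A cut $X$ of $G$ meets each piece in a disjoint union of bonds, and no bond
that meets $B$ is heavy. Hence $|X\del B|\ge|X\cap B|$. Since a non-empty cut
has $|X|\ge3$, we get~(i).

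For (ii), take as witness the piece containing $e$, with $I$ deleted. It is
connected, since no bond of the piece lies within~$B$. Each of its bonds
through $e$ is $b\del I$ for a bond $b$ of the piece that is not heavy. So
$|b\del I|\ge2$ and $|b|\le2|b\del I|$, and we can take $C'=2C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We have $\lambda=1/((1-x)(y-1))$, which is as small as we please when $y_0$ is
large. By \eqref{eq:TZ}, it suffices to approximate $Z(G)$ for graphs with
weights in $[-\xi,\xi]$. Components and bridges are handled by the exact rules
above, as are series classes and loops. So assume that $G$ is reduced and
loopless. If $G$ has bounded size, we compute $Z(G)$ exactly. Otherwise we find
$B$ by Lemma~\ref{lem:batch}. By (i) and \eqref{eq:dc},
\[
Z(G)=\sum_{I\subseteq B}w(I),\qquad
w(I)=Z\big(G\del I/(B\del I)\big)\prod_{e\in I}\lambda p_e .
\]
The minors in this sum are connected and bridgeless, and have at most $(1-c)m$
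edges. In particular, every $w(I)$ is positive.

Let $I$ be random, with probability proportional to $w(I)$. Conditioning on the
status of some edges of $B$ gives the corresponding distribution for a minor
of~$G$. By (i), the remaining edges of $B$ have no partners in that minor. In
terms of its reduction,
\[
\Pr(e\in I)=p_er_e,\qquad
\operatorname{Cov}(1_{e\in I},1_{f\in I})=p_ep_fD_{ef}\quad(e\ne f).
\]
By (ii) and Lemma~\ref{lem:robust}, each indicator has variance
$\Omega(\lambda)$. By Theorem~\ref{thm:hessian} and \eqref{eq:entries}, the
off-diagonal part of the covariance matrix has norm $O(\lambda^{5/4})$. The
influence matrix is obtained from it by dividing each row by the corresponding
variance. Its eigenvalues are therefore $O(\lambda^{1/4})$, and so at most
$\frac12$. By (C), the Glauber dynamics has spectral gap at least $m^{-2}$,
under any conditioning.

Let $d=O(\log m)$ bound the depth of the recursion for the original input, and
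put $\epsilon'=\epsilon/d$. Suppose that we have a table of values $\hat w(I)$,
each within a factor $e^{\pm\delta}$ of $w(I)$, where $\delta\le1$. Replacing
$w$ by $\hat w$ changes spectral gaps and probabilities by at most a constant
factor, and every state has probability $2^{-O(m)}$ or more. For
$B=\{e_1,e_2,\dots\}$, the sum $\sum_I\hat w(I)$ equals $\hat w(\emptyset)$
divided by
\[
\prod_i\Pr\nolimits_{\hat w}(e_i\notin I\mid e_1,\dots,e_{i-1}\notin I).
\]
Each factor is bounded below by a constant. So the Glauber dynamics estimates
this sum within $e^{\pm\epsilon'}$, with probability $0.99$, after
$\operatorname{poly}(m/\epsilon')$ table look-ups. The estimate is then within
$e^{\pm(\delta+\epsilon')}$ of $Z(G)$.

We fill the table on demand, by recursive calls, and store each entry once it
has been computed. By taking medians of repeated calls, we ensure that with
probability $0.99$ no entry that is consulted is out of tolerance. On that
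event, the run coincides with a run on the table in which all bad entries have
been replaced by their true values, and the preceding analysis applies to that
table.

The errors thus add over the $d$ levels, to a total of at most~$\epsilon$. Each
call makes $\operatorname{poly}(m/\epsilon)$ recursive calls and does
$m^{O(\log m)}\operatorname{poly}(1/\epsilon)$ other work. All edge weights
that occur are powers $x^j$ with $j\le m$. The total time is
$(m/\epsilon)^{O(\log m)}$.
\end{proof}

\section{The Hessian bound}\label{sec:hessian}

The proof of Theorem~\ref{thm:hessian} is by induction. We find an expanding
subgraph $\Gamma$, keep a sparse random set of its edges, and remove the others
by random deletion and contraction. This hardly affects the Hessian. Almost all
of the edges that we kept become loops, and loops do not interact with the rest
of the graph.

\subsection{Expanding subgraphs}

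For a partition into parts of sizes $n_1,\dots,n_j$, let
\[
g=\sum_i n_i^{2/3}-\Big(\sum_in_i\Big)^{2/3}.
\]
This quantity is increasing in each~$n_i$. If $j=2$ then
$g\ge\frac13\min(n_1,n_2)^{2/3}$. Merging parts one at a time gives
$g\ge(j-1)/3$ in general.

Call a graph \emph{expanding} if every set $S$ of vertices spans at most
$3|S|/2$ edges, and every partition into two parts has at least $1+g/8$
crossing edges. An expanding graph is connected and bridgeless.

\begin{lemma}\label{lem:expanding}
There is an absolute constant $C$ such that every edge of an expanding graph
lies in at most $C^k$ bonds of size $k$, for every~$k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bonds}, it suffices to bound the resistance diameter. If $S$
contains at most half of the vertices, then its degree sum is at most
$3|S|+|\partial S|=O(|\partial S|^{3/2})$. Let $h\ge0$ vanish on at least half
of the vertices, and let $\|h\|_s$ be the $\ell_s$ norm weighted by degrees.
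Summing over level sets gives
$\|h\|_{3/2}=O\big(\sum_{uv}|h(u)-h(v)|\big)$. Apply this to $h^4$ and use
Cauchy--Schwarz to get
\[
\|h\|_6^4=O\big(\mathcal E(h)^{1/2}\|h\|_6^3\big),\qquad
\mathcal E(h)=\sum_{uv}(h(u)-h(v))^2 .
\]
Hence $\max h=O(\mathcal E(h)^{1/2})$. Now take any function, subtract a
median, and apply this bound to the positive and negative parts. We get
$(h(u)-h(v))^2=O(\mathcal E(h))$ for all $h$, $u$ and~$v$, which is the
required bound on resistance.
\end{proof}

Let $G$ be reduced and loopless, with at least two vertices. Its minimum degree
is at least three, so it has a minimal subgraph $\Gamma$ with
\[
|E(\Gamma)|>\tfrac32|V(\Gamma)|-\tfrac12|V(\Gamma)|^{2/3}-1 .
\]
This subgraph has at least two vertices. By minimality, every partition of
$V(\Gamma)$ into $j\ge2$ parts satisfies
\begin{equation}\label{eq:cross}
\text{number of crossing edges}>j-1+g/2,
\end{equation}
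and $\Gamma$ is expanding.

Given a partition of $V(\Gamma)$ into connected parts, shrink each part to a
vertex and discard loops. We refer to the edge sets of the blocks of the
resulting graph as the \emph{blocks} of the partition. The next lemma says that
deleting a few edges from $\Gamma$ does only local damage.

\begin{lemma}\label{lem:damage}
For every $J\subseteq E(\Gamma)$ there is a partition $\mathcal P(J)$ of
$V(\Gamma)$ such that each part induces an expanding subgraph of
$\Gamma\del J$, and more than a tenth of the edges of each block are in~$J$.
Moreover, there is an absolute constant $C_1$ such that at most $C_1^k$ sets of
size $k$ containing a given edge are blocks of any partition.
\end{lemma}

\begin{proof}
Choose a partition, with part sizes $n_i$, that minimises
\[
(\text{number of crossing edges not in }J)-(\text{number of parts})
-\tfrac18\sum_in_i^{2/3}.
\]
Splitting a part does not decrease this quantity, so each part is expanding in
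$\Gamma\del J$.

Consider a block with $k$ edges on $j$ parts, and let $g$ refer to those parts.
Merging them does not decrease the quantity either. So at most $j-1+g/8$ edges
of the block lie outside~$J$. Now attach every other part to the part of the
block from which it hangs. This gives a partition of $V(\Gamma)$ whose crossing
edges are exactly the block. By \eqref{eq:cross} and the monotonicity of~$g$,
we have $k>j-1+g/2$. Since $j-1\le3g$, we get $j-1+g/8<\frac{25}{28}k$.

For the count, observe that the boundaries of the $j$ enlarged parts are bonds
of~$\Gamma$. Their union is the block, and their sizes sum to $2k$. They can be
discovered by a breadth-first search from the given edge, in which each new
bond passes through an edge already found. There are $2^{O(k)}$ choices for
these edges and for the sizes. By Lemma~\ref{lem:expanding}, there are then at
most $C^{2k}$ choices for the bonds.
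\end{proof}

\subsection{Removing most of $\Gamma$}

Put $K=\lambda^{5/4}$. Suppose that Theorem~\ref{thm:hessian} fails for a small
$\lambda_0$, to be chosen in terms of $\xi$ alone. Take a counterexample $G$
with the fewest edges. A loop contributes only a diagonal entry to $D$, of
absolute value at most $\lambda^2$, so $G$ is loopless.

For this fixed weighted graph, $D=O(\lambda^2)$ as $\lambda\to0$. By
continuity, we may take $\lambda\le\lambda_0$ to be the least value at which
the strict inequality fails. Fix $\sigma\in\{-1,1\}$ and let
\[
M=KU-\sigma D .
\]
Then $0\preceq M\preceq2KU$. The same holds for every smaller reduced graph,
and for those $M$ is positive definite. To obtain a contradiction, we will show
that $M$ is positive definite for $G$ too.

Let $\Gamma$ be as above. Fix a time $\tau>0$ and a set $A\subseteq E(\Gamma)$,
and call the edges of $\Gamma\del A$ \emph{free}. Give each edge of $\Gamma$ an
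independent exponential clock of rate~$1$, which rings once. Let $G_t$ be the
graph at time~$t$, with $G_0=G$, and let $I$ be the set of edges deleted so
far. Suppose that the clock of a free edge $f$ rings at a time $t\le\tau$, and
that $f$ is still present. We call $f$ \emph{eligible} if
\begin{itemize}
\item $f$ is $C$-robust in $\Gamma\del I$, with $C$ as in
Lemma~\ref{lem:expanding}, and
\item all partners of $f$ in $G_t$ are free.
\end{itemize}
If $f$ is eligible, we merge its series class into~$f$. We then delete $f$ with
probability $p_fr_f$, computed in the reduction of~$G_t$, and contract it
otherwise. If $f$ is not eligible, we say that it is \emph{refused}, and do
nothing.

Throughout, $G_t$ is connected and bridgeless, and $\Gamma\del I$ is connected.
An eligible edge has at most $C^2$ partners, since each partner forms a bond of
the witness with it.

\begin{lemma}\label{lem:partners}
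Every series class of $G_t$ has at most one edge outside~$\Gamma$. For each
edge $e$ of $\Gamma$, the probability that $e$ ever has a partner is
$O(\lambda)$.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be partners in $G_t$. Then $G$ has a cut $X$ with
$X\del I=\{e,e'\}$. Since $G$ is reduced, $X$ meets~$I$. So $X\cap E(\Gamma)$
is a non-empty disjoint union of bonds of~$\Gamma$. Each of these bonds has an
edge outside $I$, because $\Gamma\del I$ is connected. This proves the first
claim.

Now let $e\in E(\Gamma)$, and let $b$ be the bond in this union that
contains~$e$. If $b$ missed $I$, then $b=\{e,e'\}$ and there would be no other
bond, although $X$ meets~$I$. So $b$ meets $I$, and $|b\del I|\le2$. By
\eqref{eq:dom}, the probability that such a bond exists is at most
$\sum_{k\ge2}kC^k(2\lambda)^{\max(1,k-2)}=O(\lambda)$.
\end{proof}

Let $c$ be a vector indexed by $E(G)$ that vanishes on the free edges. Primes
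will denote derivatives with respect to $p$ in the direction~$c$. Let $D_t$ and
$M_t$ be the matrices of the reduction of~$G_t$. The edges of this reduction
are the series classes $P$ of $G_t$, with $p_P=1-\prod_{e\in P}x_e$. Let $a_t$
be the vector with entries $p_P'$. Implied constants may now depend on~$\xi$.

\begin{lemma}\label{lem:window}
There is an $\eta=O(\lambda^{1/4})$ such that
\[
c^{\mathsf T}Mc\ge e^{-\eta\tau}\,\E\big[a_\tau^{\mathsf T}M_\tau a_\tau\big]
-O(\lambda^{1/2}K)\,|c_A|^2 .
\]
\end{lemma}

\begin{proof}
Let $S_t=K\|c\|^2-\sigma(\log Z(G_t))''$, so that $S_0=c^{\mathsf T}Mc$. Write
$c_P$ for the restriction of $c$ to a class~$P$. By the chain rule,
\begin{equation}\label{eq:chain}
S_t=a_t^{\mathsf T}M_ta_t+\sum_P\Big[K\Big(\|c_P\|^2
-\frac{(p_P')^2}{1-\prod_{e\in P}x_e^2}\Big)-\sigma r_Pp_P''\Big].
\end{equation}
The term in square brackets vanishes when $|P|=1$. Suppose $|P|\ge2$. By
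Cauchy--Schwarz,
\[
(p_P')^2\le\|c_P\|^2\sum_{e\in P}(1-x_e^2)\prod_{f\in P\del e}x_f^2 .
\]
Consider independent events of probabilities $1-x_e^2$, for $e\in P$. The last
sum is the probability that exactly one occurs, and $1-\prod_ex_e^2$ is the
probability that at least one occurs. At least two occur with probability at
least $\gamma=(1-\xi^2)^2$. So the difference multiplying $K$ in
\eqref{eq:chain} is at least $\gamma|c_P|^2$.

By Lemma~\ref{lem:partners}, $P$ has at most one edge outside $\Gamma$. Let
$c_o$ be the entry of $c$ on that edge, or $0$ if there is none. Then
\begin{align*}
|r_Pp_P''|&\le\lambda\,\xi^{|P|-2}\sum_{e\ne f\in P}|c_ec_f|
=O(\lambda)\big(|c_o|\,|c_{P\cap A}|+|c_{P\cap A}|^2\big)\\
&\le K\gamma c_o^2+O(\lambda^2/K)\,|c_{P\cap A}|^2 .
\end{align*}
So the term in square brackets is at least $-O(\lambda^2/K)|c_{P\cap A}|^2$.
An edge of $A$ lies in a class with $|P|\ge2$ with probability $O(\lambda)$,
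and $\lambda^3/K=\lambda^{1/2}K$. Thus, for all $t$,
\begin{equation}\label{eq:slack}
0\le\E\big[a_t^{\mathsf T}M_ta_t\big]\le\E S_t+\zeta,\qquad
\text{where }\zeta=O(\lambda^{1/2}K)|c_A|^2 .
\end{equation}

Next, consider a step in which an eligible class $P$ is removed. Write
\eqref{eq:dc} as $Z=Z_0+\lambda p_PZ_1$, and put $\pi=p_Pr_P$ and
$\Delta=(\log Z_1)'-(\log Z_0)'$. Since $c$ vanishes on~$P$,
\[
(\log Z)''=(1-\pi)(\log Z_0)''+\pi(\log Z_1)''+\pi(1-\pi)\Delta^2,
\qquad r_P'=r_P(1-\pi)\Delta .
\]
By Lemma~\ref{lem:robust}, $r_P\ge\lambda/3$. So the expected change in $S_t$
at this step has absolute value
\[
\pi(1-\pi)\Delta^2=\frac{p_P(r_P')^2}{r_P(1-\pi)}=O\big((r_P')^2/\lambda\big).
\]
Also $r_P'=(D_ta_t)_P=-\sigma(M_ta_t)_P$, because $(a_t)_P=0$. Each eligible
class is removed at rate at most $C^2+1$. Since $0\preceq M_t\preceq O(K)\,\mathrm{Id}$,
we have $|M_ta_t|^2=O(K)\,a_t^{\mathsf T}M_ta_t$. Summing over classes and
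using \eqref{eq:slack},
\[
\frac{d}{dt}\,\E S_t\le O(K/\lambda)\,\E\big[a_t^{\mathsf T}M_ta_t\big]
\le\eta\,(\E S_t+\zeta).
\]
Hence $\E S_\tau+\zeta\le e^{\eta\tau}(S_0+\zeta)$, and the lemma follows from
\eqref{eq:slack}.
\end{proof}

We now choose $A$ at random. The series classes of the graph $\Gamma$ itself
have at most $C^2+1$ edges. Let $\theta$ be a small absolute constant. From
each of these classes, independently, put at most one edge into~$A$, each edge
being chosen with probability~$\theta$. Set $\tau=2\log(1/\theta)$.

\begin{lemma}\label{lem:loop}
If $\theta$ is small enough, and $\lambda$ is small enough in terms
of~$\theta$, then every edge $e$ of $\Gamma$ satisfies
\[
\Pr(e\text{ is not a loop of }G_\tau\mid e\in A)\le\theta/2 .
\]
\end{lemma}

\begin{proof}
All probabilities are conditional on $e\in A$, and implied constants are
absolute. Let $I$ be the final set of deleted edges, let $N$ be the set of
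edges whose clocks have not rung by time~$\tau$, and let $J=A\cup N\cup I$. The
bound \eqref{eq:dom} holds conditionally on $A$ and the clocks. So any $s$
given edges other than $e$ all lie in $J$ with probability at most
$(\theta+\theta^2+2\lambda)^s\le(2\theta)^s$.

Consider an edge $f\notin J$ inside a part of $\mathcal P(J)$. That part is an
expanding subgraph consisting of free edges that are never deleted. It
therefore witnesses the robustness of $f$ at all times. Being bridgeless, it
also contains every partner of~$f$. So $f$ is not refused, and it is contracted
by time~$\tau$. Thus every part has been contracted to a point.

Suppose that $e$ is not a loop of $G_\tau$. Then $\Gamma$ has a bond $b\ni e$
with no contracted edge. Every part lies on one side of~$b$, so $b$ lies within
a block of $\mathcal P(J)$. By Lemma~\ref{lem:damage}, the probability that $e$
is in a block with at least $40$ edges is at most
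\[
\sum_{k\ge40}(2C_1)^k(2\theta)^{k/10-1}=O(\theta^3).
\]
Otherwise $|b|<40$, and there are $O(1)$ choices for~$b$. Each edge of $b$
other than $e$ is in $A$, $N$ or~$I$, or has been refused. They can all be in
$A$ only if $|b|\ge3$, and this has probability at most $\theta^2$. A given
edge is in $N\cup I$ with probability at most $\theta^2+2\lambda$.

Finally, an edge can be refused only if it has a partner at some time, or lies
in a block of $\mathcal P(I)$. By Lemmas \ref{lem:partners}
and~\ref{lem:damage}, this has probability at most
$O(\lambda)+\sum_{k\ge2}(2C_1)^k(2\lambda)^{k/10}$, which tends to $0$
with~$\lambda$. The total is $O(\theta^2)+o(1)\le\theta/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hessian}}

Fix $\theta$ as in Lemma~\ref{lem:loop}. Below, $o(1)$ denotes a quantity that
tends to $0$ with $\lambda$, uniformly in the graph and its weights. Let
$a\ne0$ be a vector indexed by $E(G)$, and let $a_\Gamma$ be its restriction to
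$E(\Gamma)$. Define a random vector $c$ by
\[
c_e=a_e\quad(e\notin E(\Gamma)),\qquad
c_e=a_e/\theta\quad(e\in A),\qquad
c_e=0\quad(e\text{ free}).
\]
Then $\E[c_ec_f]=a_ea_f$ unless $e$ and $f$ lie in the same series class
of~$\Gamma$. These classes have bounded size, and $\lambda^2=o(K)$. So
\eqref{eq:entries} gives
\begin{equation}\label{eq:upper}
\E\big[c^{\mathsf T}Mc\big]\le a^{\mathsf T}Ma
+\Big(\frac1\theta-1+o(1)\Big)K\|a_\Gamma\|^2 .
\end{equation}

If $e$ is a loop of $G_\tau$, then its row in $M_\tau$ vanishes off the
diagonal, and its diagonal entry is at least $KU_{ee}-\lambda^2$. Since
$M_\tau\succeq0$,
\[
a_\tau^{\mathsf T}M_\tau a_\tau\ge(1-o(1))K
\sum_{e\in A,\ e\text{ a loop}}U_{ee}c_e^2 .
\]
Lemmas \ref{lem:window} and~\ref{lem:loop} now give
\begin{equation}\label{eq:lower}
\E\big[c^{\mathsf T}Mc\big]\ge
\Big(\frac{1-\theta/2}{\theta}-o(1)\Big)K\|a_\Gamma\|^2 .
\end{equation}
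Comparing \eqref{eq:upper} and \eqref{eq:lower}, we obtain
$a^{\mathsf T}Ma\ge(\frac12-o(1))K\|a_\Gamma\|^2$. For small $\lambda_0$, this
is positive whenever $a_\Gamma\ne0$.

If $a_\Gamma=0$, apply Lemma~\ref{lem:window} with $A=\emptyset$ and $c=a$.
The error term vanishes. With positive probability, exactly one clock rings and
its edge is contracted. In that case $G_\tau$ is a smaller reduced graph and
$a_\tau\neq0$, so $a_\tau^{\mathsf T}M_\tau a_\tau>0$. Again
$a^{\mathsf T}Ma>0$.

So $M$ is positive definite for both values of~$\sigma$, contrary to the choice
of $G$ and~$\lambda$.\qed

\section{The vicinity of the origin}\label{sec:origin}

We now prove Theorem~\ref{thm:hard}. Series and parallel composition of edges
preserve $q=(x-1)(y-1)$. Series composition multiplies $x$-coordinates, and
parallel composition multiplies $y$-coordinates. Provided that the product is
not~$1$, the composite simulates a single edge, up to a known non-zero
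factor~\cite{GJ08,Sokal}. Call a point \emph{available} if it can be obtained
from the given point by these operations. They preserve planarity, so it
suffices to make available the two weights required by~(D).

Put $\psi(w)=q/(1-w)-1$. If one coordinate of a point on our hyperbola is~$w$,
then the other is $-\psi(w)$. Some available point has $|x|<1$: if the given
point has $x=-1$, compose two copies in parallel. Long series compositions of
such a point have $y$ tending to $1-q$. This provides~$y_1$.

Suppose, for a contradiction, that no available point has $|y|>1$. Then none
has $|x|>1$ either, since two copies in series would have $x>1$ and hence
$y>1$. The situation is now symmetric in $x$ and~$y$.

The function $(1+u)(1-u^2)$ decreases from $32/27$ to $0$ on $[1/3,1]$. Let
$t\in[1/3,1)$ be the point at which it equals~$q$. Then $\psi(t^2)=t$, and
$\psi(u^2)>u$ for $t<u<1$. The hypotheses $x<-1/3$ and $y<x^2$ say that $x<-t$.

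Let $L_x$ be the set of $u>t$ for which a point with $x=-u$ is available, and
define $L_y$ similarly. Both sets lie in $(t,1]$. If $u$ and $u'$ lie in one of
them and $uu'<1$, then $\psi(uu')$ lies in the other. The map
$u\mapsto\psi(u^2)$ has no fixed point in $(t,1)$, and tends to infinity as
$u\to1$. So every orbit starting in $L_x\cup L_y$ must land exactly on~$1$.
Therefore all elements of $L_x\cup L_y$ belong to the sequence
$1=s_0>s_1>s_2>\cdots$ defined by $\psi(s_{i+1}^2)=s_i$.

Suppose that the given point has $-x=s_i$ with $i\ge2$. By symmetry, we may
assume that $s_2,s_0\in L_x$ and $s_1\in L_y$. Then $\psi(s_0s_2)$ lies in
$L_y$ and exceeds $\psi(s_2^2)=s_1$, so it equals~$1$. But then
$\psi(s_0s_1)$ lies in $L_x$ and exceeds $\psi(s_1^2)=1$, which is impossible.

So $-x\in\{s_0,s_1\}$, which means that $x=-1$ or $y=-1-2x$. By hypothesis, it
follows that $q>1$. We have $1\in L_x\cup L_y$, so by symmetry we may assume
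that the point $(-1,z)$ is available, where $z=1-q/2\in(0,\frac12)$.

Series composition with $(-1,z)$ negates the $x$-coordinate. Put
$\chi=\psi\circ\psi$, and note that $\psi(z)=1$. If $y=w$ is available and
$0<w<z$, then $y=-\chi(w)$ is available. No $y\in(z,1)$ is available, since it
would give $x<-1$.

Let $Y$ be the set of $u>\frac12$ for which $y=-u$ is available, so that
$Y\subseteq(\frac12,1]$. The function $\chi$ is increasing on $(0,z)$ and tends
to infinity at~$z$. Comparison with the case $q=1$, where $\chi(w)=w/(1-2w)$,
shows that $\chi(u^2)>u$ whenever $u\ge\frac12$ and $u^2<z$. Thus, for
$u,u'\in Y$,
\begin{equation}\label{eq:Y}
uu'\notin(z,1),\qquad\text{and}\qquad\chi(uu')\in Y\ \text{ if }uu'<z .
\end{equation}

The set $Y$ contains $u_0=\chi(z^2)=(1-z-z^2)/z$. The equations $u_0=1$ and
$u_0^2=z$ are
\[
z^2+2z-1=0\qquad\text{and}\qquad z^4+z^3-z^2-2z+1=0 .
\]
Neither has a rational root in $(0,\frac12)$, so $u_0^2<z$ by \eqref{eq:Y}.
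The sequence $u_{i+1}=\chi(u_i^2)$ increases in $Y$ until it reaches a first
$k\ge1$ with $u_k^2\ge z$. By \eqref{eq:Y}, either $u_k=1$ or $u_k^2=z$. In the
first case $u_0u_k\in(z,1)$. In the second case, $u'=\chi(u_{k-1}u_k)$ lies in
$Y$ and exceeds~$u_k$, so $u'u_k\in(z,1)$. Both cases contradict \eqref{eq:Y}.

Hence a point with $|y|>1$ is available, and (D) completes the proof. The same
argument applies with $x$ and $y$ interchanged.\qed

\begin{thebibliography}{99}
\bibitem{AALG} V.~L. Alev, N.~Anari, L.~C. Lau and S.~Oveis Gharan. Graph
clustering using effective resistance. \emph{Proc.\ ITCS}, 2018.
\bibitem{ALO} N.~Anari, K.~Liu and S.~Oveis Gharan. Spectral independence in
high-dimensional expanders and applications to the hardcore model.
\emph{Proc.\ FOCS}, 2020.
\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant. Log-concave
polynomials II: high-dimensional walks and an FPRAS for counting bases of a
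matroid. \emph{Proc.\ STOC}, 2019.
\bibitem{EST} P.~Easo, F.~Severo and V.~Tassion. Counting minimal cutsets and
$p_c<1$. \emph{Forum Math.\ Pi}, 2025.
\bibitem{GGH} A.~Galanis, L.~A. Goldberg and A.~Herrera-Poyatos. The complexity
of approximating the complex-valued Potts model. \emph{Comput.\ Complexity} 31,
2022. Numbering as in arXiv:2005.01076.
\bibitem{GJ08} L.~A. Goldberg and M.~Jerrum. Inapproximability of the Tutte
polynomial. \emph{Inform.\ and Comput.} 206:908--929, 2008.
\bibitem{GJ14} L.~A. Goldberg and M.~Jerrum. The complexity of computing the
sign of the Tutte polynomial. \emph{SIAM J.\ Comput.} 43:1921--1952, 2014.
\bibitem{GuoJ} H.~Guo and M.~Jerrum. A polynomial-time approximation algorithm
for all-terminal network reliability. \emph{SIAM J.\ Comput.} 48, 2019.
\bibitem{JS09} B.~Jackson and A.~D. Sokal. Zero-free regions for multivariate
Tutte polynomials (alias Potts-model partition functions) of graphs and
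matroids. \emph{J.\ Combin.\ Theory Ser.\ B} 99, 2009.
\bibitem{JVW} F.~Jaeger, D.~L. Vertigan and D.~J.~A. Welsh. On the
computational complexity of the Jones and Tutte polynomials. \emph{Math.\
Proc.\ Cambridge Philos.\ Soc.} 108:35--53, 1990.
\bibitem{JS93} M.~Jerrum and A.~Sinclair. Polynomial-time approximation
algorithms for the Ising model. \emph{SIAM J.\ Comput.} 22, 1993.
\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs II.
\emph{Combin.\ Probab.\ Comput.} 5, 1996.
\bibitem{OP} S.~Ok and T.~J. Perrett. Density of zeros of the Tutte polynomial.
arXiv:1608.08747.
\bibitem{PM} OpenAI. A fully polynomial randomized approximation scheme for
perfect matchings in general graphs. Preprint, 2026. See also C.~Liu and
B.~Meng, arXiv:2610.26803.
\bibitem{Opp} I.~Oppenheim. Local spectral expansion approach to high
dimensional expanders, part I. \emph{Discrete Comput.\ Geom.} 59, 2018.
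\bibitem{Sokal} A.~D. Sokal. The multivariate Tutte polynomial (alias Potts
model) for graphs and matroids. In \emph{Surveys in Combinatorics}, 2005.
\bibitem{NBC} An FPRAS for counting no-broken-circuit bases via weighted flags.
Preprint, arXiv:2612.26431, 2026.
\end{thebibliography}

\end{document}
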